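# ℤ² acts translation-like on closed hyperbolic 3-manifold groups: a proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen proved that $\mathbb Z^2$ acts translation-like on the fundamental group of every closed hyperbolic 3-manifold. His proof rests on the Švarc–Milnor lemma, on nonamenability, and on Whyte's theorem that a quasi-isometry between nonamenable spaces is close to a bijection. We give a one-page proof that uses none of these, and no marriage theorem. We write down two injections and combine them by the Schröder–Bernstein argument, which is included.

## 1. Introduction

Let $G$ be a finitely generated group with a word metric $d_G(g,g')=|g^{-1}g'|$. Following Whyte [5], an action of a group $H$ on the set $G$ is *translation-like* if it is free and $\sup_{g\in G} d_G(g,h\cdot g)<\infty$ for each $h\in H$. The second condition says exactly that the set $\{g^{-1}(h\cdot g):g\in G\}$ is finite for each $h$.

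**Theorem** (Cohen [3]). *Let $G$ be the fundamental group of a closed hyperbolic 3-manifold $M$. Then $\mathbb Z^2$ acts translation-like on $G$.*

### Previous results

Cohen lets $\mathbb Z^2$ shift each horizontal layer of the net $\{2^c(a,b,1):a,b,c\in\mathbb Z\}$ in the upper half-space. This net is quasi-isometric to $G$ by the Švarc–Milnor lemma. The difficulty is to replace the quasi-isometry by a bijection. For this he quotes Whyte's theorem [5]: a quasi-isometry between nonamenable uniformly discrete spaces of bounded geometry is at bounded distance from a bilipschitz bijection. McReynolds and Pengitore [4] extend the result to cocompact lattices in semisimple Lie groups by the same route.

Whyte's proof uses uniformly finite homology, Hall's marriage theorem for infinite graphs, and the Schröder–Bernstein argument. A proof without homology is given by Baudier, Braga, Farah, Vignati and Willett [1, §3.3], and a similar one is due to Nekrashevych. There nonamenability gives Hall's condition, Hall's theorem gives an injection in each direction, and Schröder–Bernstein gives the bijection. Cohen's argument completed in this way is the simplest earlier proof that I know.

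One could also obtain the bijection from Bogopolskii's theorem [2] that any two separated nets in $\mathbb H^n$, $n\ge2$, are bilipschitz equivalent. I have not consulted the proof of that theorem.

### What is new

The contribution is a direct proof that quotes none of these results. We cut $\mathbb H^3$ into congruent boxes, chosen so large that each contains at least one point of a $G$-orbit. Each box then contains between $1$ and $N$ orbit points, for some $N$, and both injections can simply be written down:

- Send each box to an orbit point inside it.
- Send the orbit points in a box to distinct boxes lying $N$ levels directly below it.

The horizontal shift is Cohen's idea. The use of Schröder–Bernstein to preserve a distance bound is classical and appears in [5]. The boxes are the base-$L$ version of Böröczky's binary tiling.

## 2. Proof of the theorem

Use the model $\mathbb H^3=\mathbb R^2\times(0,\infty)$, with length element $\sqrt{|dx|^2+dt^2}/t$ and distance $d$. Horizontal translations and the dilations $(x,t)\mapsto\lambda(x,t)$, $\lambda>0$, are isometries. All balls and diameters below are hyperbolic.

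The group $G$ acts isometrically on $\mathbb H^3$ by deck transformations. Fix $o\in\mathbb H^3$ and let $R=\operatorname{diam}M$. We need only two facts.

**(A)** *Every closed ball of radius $R$ meets the orbit $Go$.* Indeed, join the image of its centre to the image of $o$ by a shortest path in $M$, and lift the path.

**(B)** *For every $r$, the set $F_r=\{g\in G:d(o,go)\le r\}$ is finite.* Indeed, closed balls are compact and the deck action is properly discontinuous.

Note that $d(go,g'o)\le r$ if and only if $g^{-1}g'\in F_r$.

### Step 1. Boxes

A closed ball of radius $R$ is compact. After a horizontal translation and a dilation, it therefore lies in
$$Q=[0,1)^2\times[1/L,\,1)$$
for some integer $L\ge2$. For $v=(z,c)$ in $V=\mathbb Z^2\times\mathbb Z$, define the isometry
$$T_v(x,t)=L^{-c}(x+z,\;t).$$
The boxes $T_vQ$ partition $\mathbb H^3$: the height of a point determines $c$, and its horizontal position then determines $z$. We mark one corner of each box,
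$$p_v=T_v(0,1)=L^{-c}(z,1).$$

The sets $G_v=\{g\in G:go\in T_vQ\}$ partition $G$. Each is nonempty by (A). Each has at most $N=|F_{\operatorname{diam}Q}|$ elements, since $G_v\subseteq gF_{\operatorname{diam}Q}$ for any $g\in G_v$. Number the elements of $G_v$ as $g_{v,0},g_{v,1},\dots$, so that the second index is always less than $N$.

### Step 2. Two injections

Let $e=(1,0)\in\mathbb Z^2$. Define $f\colon V\to G$ and $j\colon G\to V$ by
$$f(v)=g_{v,0},\qquad j(g_{v,i})=(L^Nz+ie,\;c+N),\qquad\text{where } v=(z,c).$$
The map $f$ is injective because the sets $G_v$ are disjoint. The map $j$ is injective because $0\le i<N\le L^N$, so division with remainder recovers $z$ and $i$.

Let $D$ be the diameter of the compact set $C=[0,1]^2\times[L^{-N},1]$, which contains $Q$. The three points
$$g_{v,i}\,o,\qquad p_v,\qquad p_{j(g_{v,i})}=T_v(L^{-N}ie,\;L^{-N})$$
all lie in $T_vC$. Hence
$$d(go,p_v)\le D\qquad\text{whenever } g=f(v)\text{ or }v=j(g).\tag{1}$$

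### Step 3. A bijection

Put $E=\bigcup_{k\ge0}(j\circ f)^k\big(V\setminus j(G)\big)$. Then $E=\big(V\setminus j(G)\big)\cup j(f(E))$. Taking complements and using the injectivity of $j$ gives
$$V\setminus E=j\big(G\setminus f(E)\big).$$
Thus $f$ maps $E$ bijectively onto $f(E)$, and $j^{-1}$ maps $V\setminus E$ bijectively onto $G\setminus f(E)$. Together they form a bijection $\beta\colon V\to G$. By (1),
$$d(\beta(v)o,\,p_v)\le D\qquad\text{for all }v\in V.\tag{2}$$

### Step 4. The action

For $w\in\mathbb Z^2$, set
$$w\cdot\beta(z,c)=\beta(z+w,\,c).$$
Since $\beta$ is a bijection, this is a free action of $\mathbb Z^2$ on $G$.

The horizontal segment from $p_{(z,c)}$ to $p_{(z+w,c)}$ has Euclidean length $L^{-c}|w|$ and lies at height $L^{-c}$. Its hyperbolic length is therefore $|w|$. By (2) and the triangle inequality,
$$d\big(go,\,(w\cdot g)o\big)\le |w|+2D\qquad\text{for all } g\in G.$$
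So $g^{-1}(w\cdot g)$ lies in the finite set $F_{|w|+2D}$ for every $g$, and the action is translation-like. ∎

## 3. Remarks

**Comparison.** Cohen's text is short because its main steps are quoted. Section 2 is the entire argument, and it replaces those steps as follows.

| Earlier proof ([3] with [5] or [1]) | This proof |
|---|---|
| The net is uniformly discrete, has bounded geometry and is coarsely dense | The boxes partition $\mathbb H^3$ |
| The Švarc–Milnor lemma | The finiteness of $F_r$ |
| Nonamenability of $G$ and of the net | The inequality $N\le L^N$ |
| Hall's condition and the infinite marriage theorem, in both directions | The formulas for $f$ and $j$ |
| Schröder–Bernstein | Kept, and proved in Step 3 |

**Generality.** Only (A) and (B) were used, and we counted group elements rather than orbit points. So neither orientability of $M$ nor freeness of the action on $\mathbb H^3$ plays a role. Replacing the horizontal dimension $2$ by $n-1$ throughout shows that $\mathbb Z^{n-1}$ acts translation-like on every group that acts properly discontinuously, cocompactly and isometrically on $\mathbb H^n$, $n\ge2$. For cocompact lattices this statement is contained in [4].
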